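\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\phib}{\overline{\varphi}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\ga}{\mathfrak a}

\title{Almost all quaternion groups $D^\times/\Q_p^\times$ are Galois groups over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract:} Let $D$ be the quaternion division algebra over a local field $K$ with residue field $\F_p$. We show that, for $p$ outside a set of density zero, the compact group $D^\times/K^\times$ is the Galois group of a finitely ramified extension of $\Q$, and that this extension can be chosen with a single place above $p$.

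\bigskip

\section*{Introduction}

Let $p$ be a prime, $K$ a non-archimedean local field of residue characteristic $p$, and $D\neq K$ a central division algebra of finite dimension over $K$. The group
$$G=D^\times/K^\times$$
is compact, hence profinite. Among the adjoint, absolutely simple groups over $K$, these are the only ones whose whole group of rational points is profinite. The inverse Galois problem therefore makes sense for them: {\it is $G$ a Galois group over $\Q$?}

The usual way of building a $p$-adic representation with large image is to lift it step by step, removing obstructions by allowing unipotent ramification at auxiliary primes \cite{Ram}. This cannot be done here, because $G$ has no nontrivial unipotent element. In fact, if $p$ is odd and $K$ has characteristic $0$, no torsion-free open subgroup of $G$ is a Galois group over $\Q$ (Remark~\ref{final}).

Our main result concerns quaternion algebras. The field $K$ may have characteristic $0$ or $p$.

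\medskip
{\bf Theorem:} {\it Let $E$ be a number field. There is a set of primes of natural density $1$ with the following property. If $p$ belongs to this set, $K$ is any local field with residue field $\F_p$, and $D$ is the quaternion division algebra over $K$, then $D^\times/K^\times$ is the Galois group of an extension of $E$ ramified at finitely many places.

For $E=\Q$, one may take the set to contain $3$, and the extension to have a single place above $p$.}
\medskip

Here are two consequences.

\medskip
{\bf Corollary:} {\it
\begin{itemize}
\item[(i)] Let $D$ be the quaternion division algebra over $\Q_p$. For $p$ outside a set of density $0$, the extended Morava stabilizer group of height $2$,
$$D^\times/p^{\Z}=\OO_D^\times\rtimes\Gal(\F_{p^2}/\F_p),$$
is a Galois group over $\Q$.
\item[(ii)] There are three algebraic extensions $L_1,L_2,L_3$ of $\Q$, each of infinite degree, such that for all but finitely many primes $\ell$ one of them embeds in $\Q_\ell$.
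\end{itemize}}
\medskip

The proof has two parts. The first, in \S\ref{group} and \S\ref{lifting}, reduces the problem to a statement about one finite extension. The group $G$ is the semidirect product of a pro-$p$ group and a dihedral group $\Delta$ of order $2(p+1)$, and only two irreducible $\F_p[\Delta]$-modules occur in the pro-$p$ part. We give conditions on a $\Delta$-extension of $\Q$ under which both modules are unobstructed. A Frattini argument then shows that the decomposition group at $p$ already surjects onto $G$. The use of a complement of order prime to $p$ goes back to Boston \cite{Bo}, and the Frattini argument comparing local and global images is used by Chenevier in \cite[\S1]{Ch}.

The second part, in \S\ref{cm}, constructs the $\Delta$-extension. Its degree grows with $p$, so we cannot use a fixed number field. We obtain it by reducing a Hecke character of an imaginary quadratic field $k$ at an inert prime $p$. The required Selmer groups then vanish for large $p$, by a theorem of Kato. That a compatible system is unobstructed at most primes is an idea of Mazur and Weston, see \cite{We}. To reach density $1$ we need infinitely many fields $k$, and their class groups can make the image of the reduced character too large. We correct this by a twist, chosen in a finite set which depends only on $k$ and on the valuations of $p+1$ at the primes dividing the class number.

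The Theorem and the Corollary are proved in \S\ref{proof}. We do not settle the question for every $p$, nor for larger residue fields, nor in degree greater than $2$. For every $p$, every finite extension $K/\Q_p$ and every $D$ of even degree, we prove the weaker statement that some open subgroup of $G$ is a Galois group over $\Q$ (Proposition~\ref{open}).

Let us compare this with earlier work. Representations with open image in {\it split} reductive groups have been constructed by Greenberg \cite{Gr}, Cornut and J.~Ray \cite{CR}, Maire \cite{Ma} and A.~Ray \cite{Ray}, among others. Open subgroups of quaternion groups arise from abelian surfaces with quaternionic multiplication \cite{Oh} and from newforms with inner twists \cite{Ri}. Each such object serves only for the finitely many primes at which its quaternion algebra ramifies, and the open image theorems do not determine the index at those primes. Finally, B\"oge, Jarden and Lubotzky \cite{BJL} proved that $D^\times/K^\times$ is {\it finitely sliceable}, that is, covered by the conjugates of finitely many closed subgroups of infinite index. Part (ii) of the Corollary is the arithmetic translation of their result. We know of no earlier realization over $\Q$ of the whole group $D^\times/\Q_p^\times$ for infinitely many $p$.

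\section{The structure of $D^\times/K^\times$}\label{group}

In Sections \ref{group} to \ref{cm}, the prime $p$ is odd.

\subsection{Two finite groups and two modules}\label{finite}
Put
$$\Dt=\F_{p^2}^\times\rtimes\langle s\rangle,\qquad s^2=1,\quad s\zeta s=\zeta^p,$$
and $\Delta=\Dt/\F_p^\times$. The group $\Delta$ is dihedral of order $2(p+1)$, with cyclic subgroup $C=\F_{p^2}^\times/\F_p^\times$ of index $2$.

Let $\varepsilon$ be the line $\F_p$ on which $C$ acts trivially and $s$ acts by $-1$. Let $V$ be the $\F_p$-vector space $\F_{p^2}$, with the action
$$\zeta\cdot v=\zeta^{1-p}v,\qquad s\cdot v=v^p .$$
The representation $V\otimes\Fb_p$ is induced from the character $\zeta\mapsto\zeta^{1-p}$ of $C$. This character has order $p+1>2$, so $V$ is absolutely irreducible. The group $\Delta$ preserves the anisotropic quadratic form $v\mapsto v^{p+1}$ on $V$; in particular $V$ is self-dual. Every element of $\Delta\smallsetminus C$ has eigenvalues $1$ and $-1$ on $V$.

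\subsection{The congruence filtration}
Let $K$ be a local field with residue field $\F_p$ and uniformizer $\pi$, and let $K_2$ be its unramified quadratic extension, with conjugation $a\mapsto\bar a$. The quaternion division algebra over $K$ is
$$D=K_2\oplus K_2\Pi,\qquad \Pi^2=\pi,\quad \Pi a=\bar a\Pi .$$
Put $G=D^\times/K^\times$. For $i\geq1$ let $P_i$ be the image of $1+\Pi^i\OO_D$ in $G$, and put $P=P_1$. These are open normal pro-$p$ subgroups with trivial intersection. The images of $\Pi$ and of $\mu_{p^2-1}\subset K_2^\times$ generate a subgroup which we identify with $\Delta$, the element $\Pi$ corresponding to $s$. We have
$$G=P\rtimes\Delta .$$

\begin{lemma}\label{graded}
\begin{itemize}
\item[(i)] The group $G$ acts on $P_i/P_{i+1}$ through $\Delta$. This module is $V$ for $i$ odd, and $\varepsilon$ for $i$ even.
\item[(ii)] The Frattini subgroup of $P$ is $P_2$.
\item[(iii)] Every continuous homomorphism from $G$ to an abelian profinite group is trivial on $P$.
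\end{itemize}
\end{lemma}

\begin{proof}
The map $1+a\Pi^i\mapsto a \bmod \Pi$ identifies $(1+\Pi^i\OO_D)/(1+\Pi^{i+1}\OO_D)$ with $\F_{p^2}$. Under conjugation, $1+\Pi\OO_D$ acts trivially, $\zeta$ acts by $\zeta^{1-p^i}$, and $\Pi$ acts by $a\mapsto a^p$. Moreover
$$K^\times\cap(1+\Pi^i\OO_D)=1+\pi^{\lceil i/2\rceil}\OO_K .$$
Hence $P_i/P_{i+1}$ is $\F_{p^2}$ for $i$ odd and $\F_{p^2}/\F_p$ for $i$ even. This gives (i).

For $a,b\in\OO_{K_2}$, the commutator of $1+a\Pi$ and $1+b\Pi^i$ is congruent modulo $\Pi^{i+2}$ to
$$1+(a\bar b-\bar ab)\Pi^{i+1}\quad(i\text{ odd}),\qquad 1+a(\bar b-b)\Pi^{i+1}\quad(i\text{ even}).$$
In the first case the coefficient runs through the elements of trace zero of $\F_{p^2}$, which surject onto $\F_{p^2}/\F_p$ because $p$ is odd. In the second case it runs through $\F_{p^2}$. Thus $[P,P_i]P_{i+2}=P_{i+1}$ for all $i\geq 1$, and the closure of $[P,P]$ is $P_2$. As $P/P_2$ has exponent $p$, we get (ii).

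A homomorphism as in (iii) is trivial on $P_2$, and then on $P/P_2=V$, which has no nonzero quotient with trivial action of $\Delta$.
\end{proof}

\begin{lemma}\label{generation}
Let $H$ be a closed subgroup of $G$ which surjects onto $\Delta$. If the image of $H$ in $G/P_2=V\rtimes\Delta$ meets $V$ nontrivially, then $H=G$.
\end{lemma}

\begin{proof}
The intersection of this image with $V$ is stable under $\Delta$, so it equals $V$. Hence $H\cap P$ surjects onto $P/P_2$, and $H\cap P=P$ by Lemma~\ref{graded}~(ii).
\end{proof}

\section{Lifting a dihedral extension}\label{lifting}

\subsection{Notation}
We view $\Qb$ inside $\mathbb C$ and write $c$ for complex conjugation. We write $G_F$ for the absolute Galois group of a field $F$, and $I_\ell\subset G_{\Q_\ell}\subset G_\Q$ for inertia and decomposition groups at $\ell$. If $S$ is a finite set of places containing $p$ and $\infty$, then $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S$.

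For a finite $\F_p[G_\Q]$-module $M$, let
$$\Sigma(M)\subset H^1(\Q,M)$$
be the group of classes which are trivial at $p$ and unramified at every other prime.

We use local Tate duality, Poitou--Tate duality and the Euler characteristic formulas \cite[Ch.~VII and VIII]{NSW}. With $h^i=\dim_{\F_p}H^i$, the global formula reads
\begin{equation}\label{euler}
h^1(G_S,M)=h^0(G_S,M)+h^2(G_S,M)+\dim M^{c=-1}.
\end{equation}

\subsection{Admissible homomorphisms}
A continuous homomorphism $\rhob:G_\Q\to\Delta$ makes $V$ and $\varepsilon$ into Galois modules. We call $\rhob$ {\it admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] The fixed field $k$ of $\rhob^{-1}(C)$ is imaginary quadratic, $p$ is inert in $k$, and $p$ does not divide the class number of $k$.
\item[(A2)] $\rhob(I_p)=C$.
\item[(A3)] $H^0(\Q_\ell,V(1))=H^0(\Q_\ell,\varepsilon(1))=0$ for each prime $\ell\neq p$ at which $\rhob$ ramifies.
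\item[(A4)] $\Sigma(V)=\Sigma(V(1))=0$.
\end{itemize}
We call $k$ the quadratic field of $\rhob$. These conditions do not involve $K$.

\begin{prop}\label{criterion}
Let $\rhob$ be admissible, with quadratic field $k$, and let $S$ consist of $\infty$ and the primes at which $\rhob$ ramifies. For every local field $K$ with residue field $\F_p$, there is a continuous lift
$$\rho:G_S\longrightarrow G=D^\times/K^\times$$
of $\rhob$ such that $\rho(G_{\Q_p})=G$. If $L$ is the fixed field of $\ker\rho$, the largest subfield of $L$ unramified at $p$ is $k$.
\end{prop}

\begin{proof}
By (A1) and (A2), we have $p\in S$ and $\rhob(G_{\Q_p})=\Delta$. Let $M$ be $V$ or $\varepsilon$; both are self-dual.

We begin with the local groups. The $G_{\Q_p}$-module $V(1)$ is irreducible of dimension $2$, and $\varepsilon(1)$ is ramified at $p$. So $H^0(\Q_p,M(1))=0$. With (A3) and local duality, this gives
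\begin{equation}\label{localH2}
H^2(\Q_v,M)=0\qquad\text{for all }v\in S,
\end{equation}
the case $v=\infty$ being clear as $p$ is odd. For a prime $\ell\neq p$ in $S$, the local Euler characteristic formula then gives $h^1(\Q_\ell,M)=h^0(\Q_\ell,M)$, which is the dimension of the unramified subspace. Therefore
\begin{equation}\label{unr}
\text{every class in $H^1(G_S,M)$ is unramified outside $p$.}
\end{equation}

Next we show that $H^2(G_S,M)=0$. For $M=V$, by (\ref{localH2}) and Poitou--Tate duality, this group is dual to the group of classes in $H^1(G_S,V(1))$ which are trivial at all places of $S$. That group is contained in $\Sigma(V(1))=0$.

For $M=\varepsilon$, restriction to $G_k$ and (\ref{unr}) embed $H^1(G_S,\varepsilon)$ in the group of homomorphisms $G_k\to\F_p$ which are unramified outside $p$ and on which $c$ acts by $-1$. The class number of $k$ is prime to $p$. By class field theory, this group therefore embeds in the minus part of
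$$\mathrm{Hom}\big((\OO_k\otimes\Z_p)^\times,\F_p\big)\simeq\mathrm{Hom}(\OO_k\otimes\Z_p,\F_p),$$
and this minus part has dimension $1$. Since $c$ acts on $\varepsilon$ by $-1$, formula (\ref{euler}) forces $H^2(G_S,\varepsilon)=0$.

We can now construct $\rho$. As $\rhob(c)\notin C$, formula (\ref{euler}) gives $h^1(G_S,V)=1$. Choose a cocycle $x$ with nonzero class, and put
$$\rho_2=(x,\rhob):G_S\longrightarrow V\rtimes\Delta=G/P_2 .$$
Suppose that $\rho_2$ has been lifted to $\rho_i:G_S\to G/P_i$. The obstruction to lifting $\rho_i$ to $G/P_{i+1}$ lies in $H^2(G_S,P_i/P_{i+1})$, which vanishes by Lemma~\ref{graded}~(i). Let $\rho$ be the limit of a compatible sequence of such lifts.

By (\ref{unr}) and the vanishing of $\Sigma(V)$, the class of $x$ is nonzero on $G_{\Q_p}$. Suppose that $\rho_2(G_{\Q_p})$ met $V$ trivially. Then the restriction of $x$ to $G_{\Q_p}$ would be inflated from $\Delta$. This is impossible, because $H^1(\Delta,V)=0$. Lemma~\ref{generation} now gives $\rho(G_{\Q_p})=G$.

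It follows that $\rho(I_p)$ is normal in $G$ with abelian quotient. It contains $P$ by Lemma~\ref{graded}~(iii), so it equals $P\rtimes C$ by (A2). The fixed field of this group is $k$.
\end{proof}

For small $p$, admissibility can be checked by hand.

\begin{lemma}\label{three}
There is an admissible homomorphism for $p=3$.
\end{lemma}

\begin{proof}
Let $\alpha=3^{1/4}\in\mathbb R$, $k=\Q(i)$ and $F=k(\alpha)$. Then $\Gal(F/\Q)$ is dihedral of order $8$, and $\Gal(F/k)$ is its cyclic subgroup of order $4$. Choose an isomorphism with $\Delta$ to define $\rhob$. The prime $3$ is inert in $k$ and totally ramified in $F/k$, so (A1) and (A2) hold.

The only other ramified prime is $2$. It is totally ramified in $\Q(\alpha)$, because $(X+1)^4-3$ is an Eisenstein polynomial at $2$. Hence $\rhob(I_2)$ has order at least $4$, and contains the central involution of $\Delta$, which acts on $V$ by $-1$. Also $\varepsilon$ is ramified at $2$. This proves (A3).

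Let $M$ be $V$ or $V(1)$. As $\mu_3\subset F$, this is an irreducible $2$-dimensional representation of $\Gal(F/\Q)$, a group of order prime to $3$. A nonzero element of $\Sigma(M)$ would give an equivariant surjection from the class group of $F$ onto $M$. Since $M^{c=1}\neq0$, the class number of $F^{c=1}=\Q(\alpha)$ would then be divisible by $3$.

But $\Q(\alpha)$ has class number $1$. Its discriminant is $-6912$, so its Minkowski bound is less than $10$. The only primes above $2$ and $3$ are $(\alpha-1)$ and $(\alpha)$, and $X^4-3$ has no root modulo $5$ or $7$. This proves (A4).
\end{proof}

\section{Dihedral extensions from Hecke characters}\label{cm}

\subsection{Kato's vanishing theorem}
Let $g$ be a cuspidal newform of weight $w\geq2$, and $\lambda$ a finite place of its coefficient field, above $p$. Let $V_\lambda(g)$ be the associated representation of $G_\Q$, normalized so that a geometric Frobenius element at a good prime $\ell$ has trace $a_\ell(g)$.

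For a stable lattice $T$ in a twist $V_\lambda(g)(j)$, put $W=T\otimes\Q_p/\Z_p$. Let $\mathrm{Sel}(T)\subset H^1(\Q,W)$ be the Bloch--Kato Selmer group. It consists of the classes whose restriction at each place $v$ lies in the image of $H^1_f(\Q_v,T\otimes\Q_p)$. At a prime $\ell\neq p$, the subspace $H^1_f$ is the unramified subspace.

\begin{prop}[Kato {\cite[Thm.~14.2~(1)]{Ka}}]\label{kato}
Let $j$ be an integer with $1\leq j\leq w-1$ and $j\neq w/2$. For all but finitely many $\lambda$, we have $\mathrm{Sel}(T)=0$ for every stable lattice $T$ in $V_\lambda(g)(j)$.
\end{prop}

We need this for $w=3$ and $j=1,2$, and for forms with complex multiplication. In that case the proof rests on Rubin's work on elliptic units, see \cite[\S15]{Ka}.

\subsection{The characters}
Fix a prime $r>3$ with $r\equiv3 \pmod 4$, and put $k=\Q(\sqrt{-r})$. The units of $k$ are $\pm1$, and its class number $h$ is odd by genus theory. For a character $\eta$ of ideals, of id\`eles or of $G_k$, we write $\eta^c$ for its composite with the action of $c$.

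Let $\chi$ be the quadratic character of $(\OO_k/\sqrt{-r})^\times=\F_r^\times$. Since $\chi(-1)=-1$, the formula
$$\varphi_0((a))=\chi(a)\,a$$
defines a character of the group of principal fractional ideals prime to $r$. Fix an extension $\varphi_0$ to all fractional ideals prime to $r$, with values in $\Qb^\times$. The norm of such an ideal is a square modulo $r$, so
\begin{equation}\label{norm}
\varphi_0\,\varphi_0^c=\Nm .
\end{equation}

Call a positive integer an {\it $h$-number} if all its prime factors divide $h$. For a prime $p$, let $m(p)$ be the largest $h$-number dividing $p+1$.

\begin{lemma}\label{roots}
Let $m$ be an $h$-number. There is a finite group $X_m$ of id\`ele class characters of $k$, of exponent dividing $mh$, such that:
\begin{itemize}
\item[(i)] $\xi^c=\xi^{-1}$ for all $\xi\in X_m$;
\item[(ii)] every character of the ideal class group of $k$ is the $m$-th power of an element of $X_m$.
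\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be a character of the ideal class group, viewed as a character of the id\`ele class group $C_k$. This group is the product of $\mathbb R_{>0}$ and a compact group. By Pontryagin duality, $\theta$ is an $m$-th power as soon as it is trivial on $C_k[m]$.

Let $x$ be an id\`ele with $x^m=a\in k^\times$. Then $a$ is an $m$-th power at every place. As $m$ is odd, the Grunwald--Wang theorem \cite[Ch.~IX, \S1]{NSW} gives $a=b^m$ with $b\in k^\times$. All components of $x/b$ are roots of unity, so $\theta(x)=\theta(x/b)=1$.

Thus $\theta=\eta^m$ for some character $\eta$, and $\eta^{mh}=1$. Put
$$\xi_\theta=(\eta/\eta^c)^{(mh+1)/2}.$$
Then $\xi_\theta^c=\xi_\theta^{-1}$. Since $\theta^c=\theta^{-1}$, we also have $\xi_\theta^m=\theta^{mh+1}=\theta$. Take for $X_m$ the group generated by the $\xi_\theta$.
\end{proof}

\begin{prop}\label{existence}
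Let $m$ be an $h$-number. For all but finitely many primes $p$ which are inert in $k$ and satisfy $m(p)=m$, there is a continuous surjection
$$\widetilde\rho:G_\Q\longrightarrow\Dt$$
whose composite $\rhob$ with $\Dt\to\Delta$ is admissible, with quadratic field $k$.
\end{prop}

\begin{proof}
Let $N$ be a positive integer divisible by $r$ and by the conductors of all $\xi\in X_m$. We view these $\xi$ as characters of the ideals prime to $N$.

For $\xi\in X_m$, the Hecke character $(\varphi_0\xi)^2$ has infinity type $(2,0)$. Let $g_\xi$ be the cuspidal newform of weight $3$ attached to it. The integer $N$ and the finite set of forms $g_\xi$ do not depend on $p$. We may therefore assume that $p>\max(N+1,h)$, and that the conclusion of Proposition~\ref{kato} holds for all the $g_\xi$, for $j=1,2$, and for all $\lambda$ above $p$. Fix an embedding $\Qb\hookrightarrow\Qb_p$; it identifies $\OO_k/p$ with $\F_{p^2}$.

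\smallskip
{\it Choice of the twist.} On ideals prime to $Np$ the character $\varphi_0$ takes $p$-adic unit values. Let $\phib_0$ be its reduction, with values in $\Fb_p^\times$. For $a\in k^\times$ prime to $Np$ we have $a^{p+1}\equiv\Nm a \pmod p$, because $p$ is inert, and $\chi(a)^{p+1}=1$. Hence
$$\phib_0^{\,p+1}\,\Nm^{-1}$$
is trivial on principal ideals. As $p\nmid h$, it is the reduction of a character $\theta$ of the ideal class group, with values in $\Qb^\times$.

The integer $(p+1)/m$ is prime to $mh$, so raising to this power is an automorphism of $X_m$. By Lemma~\ref{roots}~(ii) there is therefore a $\xi\in X_m$ with $\xi^{p+1}=\theta^{-1}$. Put $\varphi=\varphi_0\xi$, and let $\phib$ be its reduction. By (\ref{norm}) and Lemma~\ref{roots}~(i),
$$\phib^{\,p+1}=\Nm=\phib\,\phib^c .$$
So $\phib^c=\phib^{\,p}$. Applying $c$ again gives $\phib^{\,p^2}=\phib$, so $\phib$ takes values in $\F_{p^2}^\times$.

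\smallskip
{\it The homomorphism $\widetilde\rho$.} For $a\equiv1 \pmod N$ prime to $p$, we have $\phib((a))=a \bmod p$. By class field theory, $\phib$ is thus a character of $G_k$, unramified outside $Np$, which maps the inertia group at $p$ onto $\F_{p^2}^\times$. Since $G_\Q=G_k\rtimes\langle c\rangle$ and $\phib^c=\phib^{\,p}$, we obtain a surjective homomorphism $\widetilde\rho:G_\Q\to\Dt$ by putting
$$\widetilde\rho|_{G_k}=\phib,\qquad\widetilde\rho(c)=s .$$
Conditions (A1) and (A2) hold for the resulting $\rhob$.

\smallskip
{\it Condition {\rm (A3)}.} Let $\ell\mid N$. A nonzero vector of $H^0(\Q_\ell,V(1))$ is an eigenvector in $V$, with eigenvalue $\ell^{-1}\in\F_p$, for a lift of the arithmetic Frobenius. As $\Delta$ preserves an anisotropic quadratic form on $V$, this forces $\ell^2\equiv1\pmod p$. The same congruence follows if $H^0(\Q_\ell,\varepsilon(1))\neq0$. It is excluded by $p>N+1$.

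\smallskip
{\it Condition {\rm (A4)}.} Let $\lambda$ be the place defined by our embedding. Let $\varphi_\lambda:G_k\to\Qb_p^\times$ be the character which sends the arithmetic Frobenius at a prime $\ga\nmid Np$ to $\varphi(\ga)$. As $\varphi\varphi^c=\Nm$, the product $\varphi_\lambda\varphi_\lambda^c$ is the cyclotomic character. Hence, over $\Qb_p$,
$$V_\lambda(g_\xi)(1)\simeq\big(\Ind_{G_k}^{G_\Q}\varphi_\lambda^{-2}\big)(1)
\simeq\Ind_{G_k}^{G_\Q}(\varphi_\lambda^c/\varphi_\lambda)\simeq\Ind_{G_k}^{G_\Q}(\varphi_\lambda/\varphi_\lambda^c).$$
The character $\varphi_\lambda/\varphi_\lambda^c$ reduces to $\phib^{\,1-p}$. Let $j\in\{1,2\}$, let $T$ be a stable lattice in $V_\lambda(g_\xi)(j)$, and put $W=T\otimes\Q_p/\Z_p$. By \S\ref{finite}, the modules $W[\lambda]$ and $V(j-1)$ become isomorphic over $\Fb_p$. The formation of $\Sigma$ commutes with extension of scalars, so it suffices to show that $\Sigma(W[\lambda])=0$.

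The module $W[\lambda]$ is irreducible of dimension $2$. So $H^0(\Q,W)=0$, and the map
$$H^1(\Q,W[\lambda])\longrightarrow H^1(\Q,W)$$
is injective. We check that it sends $\Sigma(W[\lambda])$ into $\mathrm{Sel}(T)$. At $p$ and at $\infty$ the classes in question are trivial. At a prime $\ell\neq p$ they are unramified. The inertia groups of $k$ above $\ell$ act on $T$ through $\xi^{\pm2}$, so $I_\ell$ acts through a finite group of order prime to $p$. Hence $(T\otimes\Q_p)^{I_\ell}\to W^{I_\ell}$ is surjective. Taking coinvariants under Frobenius, we see that every unramified class in $H^1(\Q_\ell,W)$ comes from an unramified class in $H^1(\Q_\ell,T\otimes\Q_p)$.

Thus $\Sigma(W[\lambda])$ embeds in $\mathrm{Sel}(T)$, which is zero by our assumption on $p$.
\end{proof}

\section{Proof of the theorem}\label{proof}

Let $E$ be a number field. Let $R$ be the set of primes $r>3$ with $r\equiv3\pmod4$ and $\sqrt{-r}\notin E$; it is infinite. Let $\mathcal P$ be the set of odd primes $p$, unramified in $E$, for which the conclusion of Proposition~\ref{existence} holds with $k=\Q(\sqrt{-r})$ for some $r\in R$.

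\begin{lemma}\label{density}
The set $\mathcal P$ has natural density $1$.
\end{lemma}

\begin{proof}
Fix $r\in R$, and let $k$, $h$ and $m(p)$ be as in \S\ref{cm}. Let $e\geq1$. Proposition~\ref{existence} shows that $\mathcal P$ contains all but finitely many of the primes $p$ which are inert in $k$ and satisfy $m(p)\mid h^e$.

If $m(p)\nmid h^e$, then $p\equiv-1\pmod{\ell^{e+1}}$ for some prime $\ell\mid h$. These primes $p$ form a set of upper density at most $\sum_{\ell\mid h}\ell^{-e}$. Letting $e$ tend to infinity, we see that the primes outside $\mathcal P$ which are inert in $k$ have density $0$.

Now take $t$ distinct elements of $R$. The primes which are inert in none of the $t$ corresponding fields have density $2^{-t}$. So the complement of $\mathcal P$ has upper density at most $2^{-t}$, for every $t$.
\end{proof}

Let $p\in\mathcal P$, and let $K$ have residue field $\F_p$. Proposition~\ref{criterion} gives a finitely ramified Galois extension $L/\Q$ with group $G=D^\times/K^\times$, in which the decomposition group at $p$ is all of $G$. The field $L\cap E$ is unramified at $p$, so it is contained in $k$. Since $k\not\subset E$, it equals $\Q$. Therefore
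$$\Gal(LE/E)\simeq G .$$
For $E=\Q$ and $p=3$, we apply Proposition~\ref{criterion} to the homomorphism of Lemma~\ref{three}. This proves the Theorem. \hfill$\square$

\medskip
We turn to the Corollary.

\begin{proof}
(i) Take $E=\Q$, $p\in\mathcal P$, $K=\Q_p$ and $\pi=p$. Then $\Dt=D^\times/p^\Z(1+\Pi\OO_D)$. Consider the homomorphism
$$D^\times/p^\Z\longrightarrow(G\times_\Delta\Dt)\times(1+p\Z_p),$$
whose last component is the reduced norm followed by the projection of $\Q_p^\times=p^\Z\times\mu_{p-1}\times(1+p\Z_p)$ onto its last factor. Both sides surject onto $G$. On the kernels it induces a map $\Z_p^\times\to\F_p^\times\times(1+p\Z_p)$, which is bijective because squaring is bijective on $1+p\Z_p$. So it is an isomorphism.

Let $\widetilde\rho$ be as in Proposition~\ref{existence}, and $\rho$ as in Proposition~\ref{criterion}. A common quotient of $G$ and $\Dt$ has order prime to $p$, so it is a quotient of $G/P=\Delta$. By Goursat's lemma, $(\rho,\widetilde\rho)$ maps $G_\Q$ onto $G\times_\Delta\Dt=P\rtimes\Dt$. This group has no quotient of order $p$, by the proof of Lemma~\ref{graded}~(iii). The corresponding field is therefore linearly disjoint from the cyclotomic $\Z_p$-extension of $\Q$, and their compositum has group $D^\times/p^\Z$.

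(ii) Let $L/\Q$ be a finitely ramified extension with group $G=D^\times/\Q_3^\times$. The three quadratic extensions of $\Q_3$ embed in $D$. Let $T_1,T_2,T_3\subset G$ be the images of their multiplicative groups. They are closed of dimension $1$, while $G$ has dimension $3$. Hence the fields $L_i=L^{T_i}$ have infinite degree.

Every element of $D$ lies in a quadratic subfield. By the Skolem--Noether theorem, $G$ is the union of the conjugates of the $T_i$; this is the quaternion case of \cite{BJL}. If $\ell$ is unramified in $L$, the Frobenius element of some place above $\ell$ therefore lies in some $T_i$. That place embeds $L_i$ in $\Q_\ell$.
\end{proof}

If one asks only for some open subgroup of $G$, the method of Greenberg \cite{Gr} and Maire \cite{Ma} adapts to all primes and all even degrees.

\begin{prop}\label{open}
Let $p$ be any prime, $K$ a finite extension of $\Q_p$, and $D$ a central division algebra over $K$ of even degree $n$. Some open subgroup of $G=D^\times/K^\times$ is the Galois group of an extension of $\Q$ unramified outside $\{2,p,\infty\}$.
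\end{prop}

\begin{proof}
As $n$ is even, $D$ contains a quadratic extension $K(\sqrt a)$ of $K$. The image $\tau$ of $\sqrt a$ in $G$ has order $2$. Let $\mathfrak g=\mathfrak g^+\oplus\mathfrak g^-$ be the decomposition of the $\Q_p$-Lie algebra of $G$ under $\tau$.

We claim that $\mathfrak g$ is generated by some pair $(X,Y)\in\mathfrak g^+\times\mathfrak g^-$. This is a Zariski open condition, so we may check it over $\Qb_p$. There $\mathfrak g$ is a product of copies of $\mathfrak{sl}_n$, and we may assume that $\tau$ acts on each factor as $\mathrm{diag}(1,-1,\dots,1,-1)$. Take $X$ diagonal, such that the values on $X$ of all the roots of all the factors are distinct. Take $Y=\sum_i(E_{i,i+1}+E_{i+1,i})$ in each factor. The iterates of $\mathrm{ad}\,X$ applied to $Y$ span all the $E_{i,i+1}$ and $E_{i+1,i}$, and these generate. This proves the claim.

After scaling $X$ and $Y$ by a power of $p$, the elements $\exp X$, $\exp Y$ and $\exp(X+Y)$ are defined and lie in an open normal pro-$p$ subgroup of $G$.

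Suppose $p$ is odd. Let $Q$ be the Galois group of the maximal pro-$p$ extension of $\Q(i)$ unramified outside $p$. By class field theory $Q^{\rm ab}\simeq\Z_p^2$, and $c$ acts on it with eigenvalues $1$ and $-1$. The Euler characteristic formula over $\Q(i)$ then gives $H^2(Q,\F_p)=0$, so $Q$ is free of rank $2$. As $c$ has order prime to $p$, there are free generators $x,y$ with $cxc=x$ and $cyc=y^{-1}$. Define a homomorphism $Q\rtimes\langle c\rangle\to G$ by
$$x\mapsto\exp X,\qquad y\mapsto\exp Y,\qquad c\mapsto\tau .$$

Suppose $p=2$. The Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $\{2,\infty\}$ is the free pro-$2$ product of $\Z_2$ and $\Z/2\Z$ \cite{Mk}. Send the two generators to $\exp(X+Y)$ and $\tau$.

In both cases the Lie algebra of the image contains $X$ and $Y$, so the image is open.
\end{proof}

\begin{remark}\label{final}
Suppose that $p$ is odd and that $K$ has characteristic $0$.
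\begin{itemize}
\item[(i)] No torsion-free open subgroup $H$ of $D^\times/K^\times$ is a Galois group over $\Q$. Indeed, such a group is pro-$p$. A generator $u$ of an inertia group at $\ell\neq p$ is conjugate to $u^\ell$, so the eigenvalues of $\mathrm{Ad}\,u$ are roots of unity. But $\mathrm{Ad}$ is faithful and $\mathrm{Ad}\,u$ is semisimple, so $u$ has finite order, and $u=1$. The extension is thus unramified outside $p$. By the Kronecker--Weber theorem and the Frattini argument, $H$ would be procyclic, which is absurd.
\item[(ii)] If $D$ has odd degree, then $D^\times/K^\times$ has no element of order $2$, and any realization over $\Q$ is totally real. Formula (\ref{euler}) then gives $h^1=h^2$ for every nontrivial irreducible module, so there is no unobstructed starting point as in Proposition~\ref{criterion}. We leave this case open, even for open subgroups.
\end{itemize}
\end{remark}

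\end{document}
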